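\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\std}{Gr\"{o}bner}
\newcommand{\x}{\mathbf{x}}
\newcommand{\iin}[1]{\mathrm{in}(#1)}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\title{Initial Ideals and Base Change in a Fixed Number of Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Fix a homomorphism $v: A \rightarrow B$ of commutative rings with
identity. Unless we say otherwise $A$ is Noetherian, while $B$ is
arbitrary. An ideal $I$ of $A[\x] = A[x_1,\ldots,x_n]$ cuts out a
family of affine schemes over $\Spec A$, and $IB[\x]$ cuts out its
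pullback to $\Spec B$.

Fix also a monomial order. We write $\iin{f}$ for the greatest term of
a nonzero polynomial $f$, coefficient included, and $\iin{I}$ for the
ideal generated by these terms as $f$ runs through $I$. A finite
subset of $I$ is a \std\ basis if the initial terms of its nonzero
members generate $\iin{I}$. Call $B$ {\it stable for $I$} if
$$\iin{I}\, B[\x] = \iin{I B[\x]}.$$

Bayer, Galligo and Stillman proved that $B$ is flat over $A$ exactly
when it is stable for all ideals in all numbers of variables
(\cite{bgs}, Thm.\ 3.6). Their test ideals use two variables and an
unbounded number of generators. Kalkbrener \cite{kal} settled the case
of one variable when $B$ is a field: $B$ is stable for all ideals of
$A[x]$ if and only if $\ker v$ is a minimal prime. This condition is
weaker than flatness. Fortuna, Gianni and Trager \cite{fgt} showed
that in one variable, specializing the parameters to a field carries
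\std\ bases to \std\ bases, even when stability fails.

Which homomorphisms are stable for all ideals in one variable? How
many generators does a test ideal need? Which homomorphisms carry
every \std\ basis to a \std\ basis? We answer these three questions
for arbitrary $B$.

The main result is Theorem~\ref{main}. It says that $B$ is stable for
all ideals of $A[x]$ if and only if it is stable for those with two
generators, and that this happens if and only if
$$\Tor_1^A(A/p,B) = 0 \quad \mbox{for every nonminimal prime } p$$
and each generic fiber $B_p$, for $p$ minimal, has a filtration of a
prescribed kind. The factors of this filtration are free over rings
$A_p/w$, where $w$ is an ideal comparable with every ideal of $A_p$.
Thus {\it one variable and two generators suffice to detect flatness
precisely when $A$ is generically reduced}. One generator does not
suffice, even for $A = \mathbf{Z}[a]$.

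In \S 2, we extend the notion of stability to modules. In \S 3, we
show that for $n \geq 2$, pairs of binary forms detect flatness, over
any ring and for any order. In \S 4, we take $n = 1$, prove that two
generators detect flatness over any reduced ring, and reduce the
Noetherian case to the generic fibers. In \S 5, we classify the stable
generic fibers and deduce the main theorem. Examples there show that
the filtration need not split, that no degree bound can be put on the
test ideals, and that the Noetherian hypothesis is needed. In \S 6, we
prove that $v$ preserves all \std\ bases if and only if it is flat,
when $n \geq 2$, and if and only if it is stable or factors through a
residue field of $A$, when $n = 1$.

Several of our tools are old. The test ideals of \S 4 and \S 6 are
built from the usual devices for computing intersections and
saturations by elimination; see \cite{gtz}. Flatness was related to
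the preservation of intersections of ideals by Jensen \cite{jen}; see
also Hochster and Jeffries \cite{hj}. The term {\it waist} comes from
Auslander, Green and Reiten \cite{agr}.


\section{Stable Modules}

In this section $A$ need not be Noetherian. Stability depends only on
the $A$-module structure of $B$, and it will help to allow any
$A$-module $N$ in its place.

Write $N[\x] = A[\x] \otimes_A N$. For an $A$-submodule $H \subset
A[\x]$, let $HN \subset N[\x]$ be the set of sums $\sum f_i u_i$ with
$f_i \in H$ and $u_i \in N$. A subscript $\leq E$ on a module of
polynomials selects the members which involve no monomial greater than
$\x^E$. Let $\iin{IN}_E \subset N$ consist of the coefficients of
$\x^E$ in the members of $(IN)_{\leq E}$. For $N = A$ this is the
coefficient ideal $\iin{I}_E$ of \cite{bgs}. We say that $N$ is {\it
stable for $I$} if
$$\iin{IN}_E = \iin{I}_E\, N \quad \mbox{for every } E.$$
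An ideal generated by terms is determined by its coefficient ideals,
so for $N = B$ this agrees with the earlier definition.

\begin{lemma}
\label{basic}
Let $M = A[\x]/I$, and let $M_{\leq E}$ be the image of $A[\x]_{\leq
E}$ in $M$. These conditions on $N$ are equivalent:

(a) $N$ is stable for $I$;

(b) $(IN)_{\leq E} = I_{\leq E}\, N$ for every $E$;

(c) $M_{\leq E} \otimes N \rightarrow M \otimes N$ is injective for
every $E$.
\end{lemma}

\begin{proof}
The map in (c) is $N[\x]_{\leq E}/I_{\leq E}N \rightarrow N[\x]/IN$,
so (b) and (c) agree. Taking coefficients of $\x^E$ in (b) gives (a).
If (a) holds and $F \in IN$ has leading monomial $\x^D \leq \x^E$,
then some member of $I_{\leq D}N$ has the same leading term as $F$.
Subtract it and repeat. The monomials are well ordered, so this
proves (b).
\end{proof}

We shall use the following consequences freely. By (c), flat modules
are stable for every ideal, and direct sums and summands of modules
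stable for $I$ are stable for $I$. Also by (c), if $N$ is stable for
$I$, then the $A_p$-module $N_p$ is stable for $IA_p[\x]$; and $B$ is
stable for $I$ if and only if $B_q$ is, for each prime $q \subset B$.
From the definition, if $B$ is stable for $I$ and a $B$-algebra $C$ is
stable for $IB[\x]$, then $C$ is stable for $I$.

\begin{example}
\label{principal}
Over a domain, $\iin{(f)} = (\iin{f})$. Hence every inclusion of
domains is stable for all principal ideals, in any number of
variables. Such an inclusion need not be flat: in $\mathbf{Z}[a]
\subset \mathbf{Z}[a/2]$, the element $a$ becomes zero modulo $2$,
although $2$ does not become a unit. So a test for flatness needs at
least two generators.
\end{example}


\section{Two Variables}

Recall that $N$ is flat if and only if every relation $\sum_j a_j u_j
= 0$, with $a_j \in A$ and $u_j \in N$, is an $N$-linear combination
of relations among the $a_j$ in $A$ (\cite{mat}, Thm.\ 7.6). As in
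\cite{bgs}, we turn this criterion into a statement about binary
forms. By inverting a power series, we can store all of the $a_j$ in
one form.

\begin{thm}
\label{two}
Let $A$ be any commutative ring, let $n \geq 2$, and fix any monomial
order. An $A$-module $N$ is flat if and only if it is stable for every
ideal of $A[\x]$ generated by two forms in $x_1, x_2$.
\end{thm}

\begin{proof}
Only the sufficiency remains to be shown. Name the two variables $x >
y$. Given $a_1,\ldots,a_r \in A$, put $h = 1 + a_1 t + \cdots + a_r
t^r$, and let $g \in A[t]$ be the polynomial of degree at most $r$
with $gh \equiv 1 \bmod t^{r+1}$. Define
$$I = (x^{r+1},\; y^r g(x/y)).$$
Identify the forms of degree $D = 2r-1$ in $x,y$ with the polynomials
of degree at most $D$ in $t$, via $x^j y^{D-j} \leftrightarrow t^j$.
The monomial order becomes the order by degree in $t$.

Such a polynomial $F = \sum F_j t^j \in N[t]$ belongs to $IN$ if and
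only if $F \equiv gQ \bmod t^{r+1}$ for some $Q \in N[t]$ of degree
less than $r$. This says that the coefficient of $t^r$ in $hF$
vanishes. Thus
$$F \in IN \;\Longleftrightarrow\;
F_r + a_1 F_{r-1} + \cdots + a_r F_0 = 0,$$
and the same holds with $A$ in place of $N$.

Suppose that $\sum_j a_j u_j = 0$. Then $F = \sum_{j=1}^r u_j t^{r-j}$
belongs to $IN$. By Lemma~\ref{basic}, $F = \sum_l f_l z_l$, where
$z_l \in N$ and the $f_l \in I$ involve no monomial greater than
$x^{r-1}y^r$. The ideal $I$ is graded by the degree in $x,y$ and by
the degree in the remaining variables, so we may take each $f_l$ to be
a form of degree $D$ in $x,y$. Then $f_l = \sum_{j=1}^r c_{lj}
t^{r-j}$ with $\sum_j a_j c_{lj} = 0$, and $u_j = \sum_l c_{lj} z_l$.
Hence $N$ is flat.
\end{proof}

The second generator of $I$ is monic in $y$, so $A[x,y]/I$ is free of
rank $r(r+1)$. Geometrically, flatness of a base change is already
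detected by finite flat families of complete intersections in the
plane.


\section{One Variable}

In this section and the next, $n = 1$. We call a module {\it stable}
if it is stable for every ideal of $A[x]$, and {\it stable for pairs}
if it is stable for every ideal with at most two generators. Both
properties pass from $N$ to the $A_p$-module $N_p$. We write $(0 :
a^\infty) = \bigcup_e\, (0:a^e)$.

The forms of \S 3 are no longer available. In their place we have two
weaker pieces of information.

\begin{lemma}
\label{tests}
Let $A$ be any commutative ring, and let $N$ be stable for pairs. For
every $a \in A$ and every ideal $J \subset A$,
\begin{align}
aN \cap JN &= a\,(J:a)\,N, \label{int} \\
(0 :_N a) &\subset (0 : a^\infty)\, N. \label{sat}
\end{align}
\end{lemma}

\begin{proof}
Let $I = (1-ax)$. Then $I \cap A$ is the kernel $(0:a^\infty)$ of $A
\rightarrow A_a$. If $au = 0$, then $u = (1-ax)u \in IN$, so $u \in (I
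\cap A)N$. This proves (\ref{sat}).

Next we show that for all $a, b \in A$ and all ideals $J$,
\begin{equation}
\label{cyc}
(J+(a))N \cap (J+(b))N = \big((J+(a)) \cap (J+(b))\big)N.
\end{equation}
Let $u$ belong to the left side. Only finitely many members of $J$ are
involved in expressing $u$, so we may assume that $J =
(c_1,\ldots,c_r)$. Put
$$f = x^2-x, \qquad g = ax + b(1-x), \qquad
h = g f^r + c_1 f^{r-1} + \cdots + c_r,$$
and let $I = (f^{r+1},\, h)$ and $I' = J[x] + (f,g)$. Let $\rho$ be
the $A$-linear map, on $A[x]$ or on $N[x]$, which takes a polynomial
to its quotient on division by the monic polynomial $f^r$.

We claim that $\rho(I) = I'$. For $P \in A[x]$ we have
$\rho(Pf^{r+1}) = Pf$ and $\rho(Ph) \equiv Pg \bmod J[x]$. Thus $(f)
\subset \rho(I) \subset I'$, and it is enough to prove that $J[x]
\subset \rho(I)$. This holds because
$$\rho(P f^i h) \equiv c_i P \bmod f \qquad \mbox{for } \deg P \leq 1
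\mbox{ and } 1 \leq i \leq r.$$
It follows that $\rho(IN) = I'N$.

Modulo $f$ we have $xg \equiv ax$ and $(1-x)g \equiv b(1-x)$.
Therefore $u = xu + (1-x)u \in I'N$, and $u = \rho(F)$ for some $F \in
IN$. Such an $F$ is $u x^{2r}$ plus lower terms, so stability gives $u
\in \iin{I}_{2r} N$. Now $\iin{I}_{2r} = \rho(I_{\leq 2r}) \subset I'
\cap A$. Evaluating at $x = 1$ and at $x = 0$ shows that $I' \cap A
\subset (J+(a)) \cap (J+(b))$. This proves (\ref{cyc}).

Finally, let $u \in aN \cap JN$, and put $K = (a) \cap J = a(J:a)$.
Choose $b_1,\ldots,b_l \in J$, with $l$ as small as possible, so that
$u \in (K + (b_1,\ldots,b_l))N$. Suppose that $l > 0$, and let $J' = K
+ (b_1,\ldots,b_{l-1})$. Then
$$(J'+(a)) \cap (J'+(b_l)) \subset (J'+(a)) \cap J = J' + K = J',$$
so $u \in J'N$ by (\ref{cyc}), against the choice of $l$. Hence $l =
0$, which proves (\ref{int}).
\end{proof}

We pass from such identities to flatness by means of the exact
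sequence
\begin{equation}
\label{tor}
\Tor_1(A/J,N) \rightarrow \Tor_1(A/(J+(a)),N) \rightarrow N/(J:a)N
\stackrel{a}{\longrightarrow} N/JN.
\end{equation}
Its first map is onto whenever $(JN :_N a) = (J:a)N$. For reduced
rings the argument is a known one; compare \cite{jen}, \cite{hj}.

\begin{corollary}
\label{reduced}
Over a reduced ring, Noetherian or not, a module is flat if and only
if it is stable for pairs.
\end{corollary}

\begin{proof}
Let $N$ be stable for pairs. If $au \in JN$, then $u \in (J:a)N + (0
:_N a)$ by (\ref{int}). Since $(0:a^\infty) = (0:a)$, (\ref{sat})
gives $u \in (J:a)N$. By (\ref{tor}) and induction on the number of
generators, $\Tor_1(A/J,N) = 0$ for every finitely generated $J$. So
$N$ is flat (\cite{mat}, Thm.\ 7.8).
\end{proof}

In the presence of nilpotents, the gap between (\ref{int}) and
flatness is measured by ideals of a special kind. An ideal $w$ of a
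local ring $(A,m)$ is a {\it waist} if every ideal contains $w$ or is
contained in $w$. Equivalently, $w \subset bm$ for every $b \notin w$.
We count $(0)$, $m$ and $A$ as waists. By Krull's intersection
theorem, a nonzero waist of a Noetherian local ring contains a power
of $m$.

\begin{lemma}
\label{waist}
Let $(A,m)$ be local, and let $N$ satisfy (\ref{int}). For each $u \in
N$, the set
$$w(u) = \{ a \in A \mid au \in amN \}$$
is an ideal, and is a waist.
\end{lemma}

\begin{proof}
Let $a \in w(u)$ and $b \notin w(u)$. We claim that $a \in bm$. All
multiples of $a$ lie in $w(u)$, so $b \notin (a)$, and it suffices to
show that $a \in (b)$.

Suppose not, and let $J = (a+b) + am$. If $b = c(a+b) + ya$ with $y
\in m$, then $(1-c)b = (c+y)a$. One of $1-c$ and $c+y$ is a unit, so
$b \in (a)$ or $a \in (b)$, and both are excluded. Thus $(J:b) \subset
m$. But $bu = (a+b)u - au \in JN$, so (\ref{int}) gives $bu \in bmN$.
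This contradiction proves the claim.

It remains to see that $w(u)$ is closed under addition. If the sum $b$
of two of its members lay outside it, the claim would give $b \in bm$.
Then $b = 0$, which does lie in $w(u)$.
\end{proof}

A module is flat when $\Tor_1(A/p,N) = 0$ for all primes $p$. The next
proposition shows that one variable supplies all but finitely many of
these conditions.

\begin{prop}
\label{nec}
If $N$ is stable for pairs, then $\Tor_1(A/p,N) = 0$ for every
nonminimal prime $p \subset A$.
\end{prop}

\begin{proof}
First, $N/pN$ is torsion free over $A/p$, for every prime $p$. Indeed,
if $t \notin p$ and $tu \in pN$, then $tu \in tpN$ by (\ref{int}), so
$u \in pN + (0:t^\infty)N = pN$ by (\ref{sat}).

Second, we claim that if $(J:a) = p$ is a nonminimal prime, then $(JN
:_N a) = pN$. Let $au \in JN$, so $au \in apN$ by (\ref{int}). Form
the waist $w(u) \subset A_p$ of the image of $u$ in $N_p$. It contains
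$a$, which is nonzero in $A_p$ because $(0:a) \subset p$. So it
contains a power of $pA_p$. Since $p$ is not minimal, some $t \in
w(u)$ is not nilpotent. Then $tu \in tpN_p$, and $(0:t^\infty)$ is a
proper ideal of $A_p$. By (\ref{sat}) for $N_p$, we get $u \in pN_p$.
The first paragraph now gives $u \in pN$, as claimed.

Now let $p$ be any nonminimal prime. Choose $s \in p$ outside all
minimal primes, and replace $s$ by a power so that $(0:s) =
(0:s^\infty)$. By (\ref{sat}),
$$\Tor_1(A/(s),N) = (0:_N s)/(0:s)N = 0.$$
A prime filtration of $p/(s)$ gives ideals $(s) = J_0 \subset \cdots
\subset J_l = p$ with $J_i = J_{i-1} + (a_i)$ and $(J_{i-1} : a_i)$
prime. These primes contain $s$, so none is minimal. By the claim and
(\ref{tor}), $\Tor_1(A/J_i,N) = 0$ for each $i$ in turn.
\end{proof}

Conversely, this vanishing confines the problem to the generic points
of $\Spec A$, even if $A$ has embedded primes.

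\begin{prop}
\label{suff}
Suppose that $\Tor_1(A/p,N) = 0$ for every nonminimal prime $p$. If
$N_p$ is stable over $A_p$ for every minimal prime $p$, then $N$ is
stable. The same is true with ``flat'' in place of ``stable''.
\end{prop}

\begin{proof}
Let $S$ be the complement of the union of the minimal primes, so
$S^{-1}A$ is the product of the localizations at these primes. The
word torsion will refer to $S$. Using prime filtrations, $\Tor_1(Z,N)
= 0$ for every finitely generated torsion module $Z$.

Let $X \subset Y$ be finitely generated modules. We claim that if the
kernel of $X \otimes N \rightarrow Y \otimes N$ is torsion, then it is
zero. Let $z$ lie in this kernel, with $sz = 0$ and $s \in S$. Let
$X'$ be the torsion submodule of $X$. Multiplication by $s$ on $X/X'$
is injective with torsion cokernel, so it remains injective on $(X/X')
\otimes N$. Hence $z$ is the image of some $z' \in X' \otimes N$.
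Choose $t \in S$ killing the torsion submodule of $Y$. Then $tY$
contains no nonzero torsion element, so $X' \rightarrow Y/tY$ is
injective. Its cokernel is torsion, so $X' \otimes N \rightarrow
(Y/tY) \otimes N$ is injective. This map kills $z'$, and therefore $z
= 0$.

The statement on flatness follows at once. For stability, let $M =
A[x]/I$. By Lemma~\ref{basic} at the minimal primes, the claim applies
to each inclusion $M_{\leq d} \subset M_{\leq e}$. Taking the direct
limit over $e$ gives condition (c) of that lemma.
\end{proof}


\section{Generic Fibers}

It remains to understand an Artinian local ring $(A,m)$. Its waists
form a finite chain
$$A = w_0 \supsetneq w_1 \supsetneq \cdots \supsetneq w_s = (0),
\qquad w_1 = m.$$
Since $m$ is nilpotent, Nakayama's lemma holds for all $A$-modules. We
begin with cyclic modules; the case $w = m$ is contained in
\cite{kal}.

\begin{lemma}
\label{cyclic}
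Let $w$ be an ideal of an Artinian local ring $A$. Then $A/w$ is
stable if and only if $w$ is a waist.
\end{lemma}

\begin{proof}
For the element $1 \in A/w$ we have $w(1) = w$, so Lemma~\ref{waist}
gives the necessity.

Let $w$ be a waist, and let $f \in I$ have a nonzero image of degree
$d$ in $(A/w)[x]$. We must find a member of $I_{\leq d}$ with the same
image. As $m$ is nilpotent, some $g = cf$ with $c \in A$ satisfies $g
\notin w[x]$ and $mg \subset w[x]$. Let $bx^e$ be the highest term of
$g$ with $b \notin w$; then $e \leq d$.

Each $z \in w$ can be written as $z = yb$ with $y \in m$. The
polynomial $yg$ lies in $I \cap w[x]$. Its coefficient of $x^e$ is
$z$, and its higher coefficients lie in $mw$. Dividing by these
polynomials, we find that
$$w[x] = (I \cap w[x]) + w[x]_{<e} + m\,w[x].$$
By Nakayama's lemma, the last summand can be omitted. The part of $f$
of degree greater than $d$ lies in $w[x]$. So we can lower the degree
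of $f$ to $d$ by subtracting a member of $I \cap w[x]$.
\end{proof}

The next lemma allows us to assemble these modules.

\begin{lemma}
\label{ext}
Let $w$ be a waist of an Artinian local ring $A$, and let $N' \subset
N$ be $A$-modules with $N/N'$ free over $A/w$. If $N'$ is stable for
$I$, and $(I \cap w[x])N \subset IN'$, then $N$ is stable for $I$.
\end{lemma}

\begin{proof}
Let $F \in (IN)_{\leq d}$. By Lemma~\ref{cyclic}, $N/N'$ is stable, so
after subtracting a member of $I_{\leq d}N$ we may assume that $F \in
N'[x]$. Lift a basis of $N/N'$ to elements $e_j \in N$, and write $F =
\sum f_j e_j + F'$ with $f_j \in I$ and $F' \in IN'$. Reducing modulo
$N'$ shows that each $f_j \in w[x]$. Thus $F \in (IN')_{\leq d} =
I_{\leq d}N'$.
\end{proof}

Define a {\it waist filtration} of $N$ to be a chain of submodules
$$N = N_1 \supset N_2 \supset \cdots \supset N_{s+1} = 0$$
such that for $1 \leq i \leq s$, the factor $N_i/N_{i+1}$ is a free
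$A/w_i$-module, possibly zero, and
\begin{equation}
\label{div}
f\, N[x] = f\, N_{i+1}[x] \quad \mbox{for every } f \in w_i[x].
\end{equation}
Any direct sum of modules $A/w_i$ has such a filtration.

\begin{prop}
\label{artin}
Over an Artinian local ring, a module which is stable for pairs has a
waist filtration, and a module with a waist filtration is stable.
\end{prop}

\begin{proof}
The second assertion follows from Lemma~\ref{ext}, by descending
induction along the filtration.

Let $N$ be stable for pairs. The submodules $W_i = \{ u \in N \mid
w(u) \supset w_i \}$ form a chain $mN = W_0 \subset W_1 \subset \cdots
\subset W_s = N$. Choose $E_i \subset W_i$ lifting a basis of the
$A/m$-vector space $W_i/W_{i-1}$, and let $N_i$ be generated by $E_i
\cup \cdots \cup E_s$. Then $N = N_{i+1} + W_i$. For $a \in w_i$ we
have $aW_i \subset m\,aN$, so Nakayama's lemma gives
\begin{equation}
\label{const}
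aN = aN_{i+1} \quad \mbox{for } a \in w_i,\ 0 \leq i \leq s.
\end{equation}
In particular $N_1 = N$, and $w_i$ annihilates $N_i/N_{i+1}$.

To see that $E_i$ is a basis of $N_i/N_{i+1}$ over $A/w_i$, consider a
relation $\sum a_e e = 0$ among the members of $E_i \cup \cdots \cup
E_s$. It is enough to show that the ideal $J$ generated by the $a_e$
lies in $w_i$. If it does not, then $J \supsetneq w_i$. Choose an
ideal $J'$ with $w_i \subset J' \subset J$ and $J/J'$ of length one,
and choose $a \in J \setminus J'$. Write $a_e \equiv c_e a \bmod J'$,
with $c_e = 0$ when $a_e = 0$. Some $c_e$ is a unit, so $u = \sum c_e
e$ does not lie in $W_{i-1}$. On the other hand $au \in J'N$ and
$(J':a) = m$, so $a \in w(u)$ by (\ref{int}). The waist $w(u)$ is
therefore not contained in $w_i$, and must contain $w_{i-1}$. This
says that $u \in W_{i-1}$, a contradiction.

Finally, let $f \in w_i[x]$ and $I = (f)$. Each $\iin{I}_d$ lies in
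$w_i$. If $F \in fN[x]$ has degree $d$, then by stability and
(\ref{const}) its leading coefficient lies in $\iin{I}_d N = \iin{I}_d
N_{i+1}$. We can thus lower the degree of $F$ by subtracting a member
of $fN_{i+1}[x]$. Induction on $d$ proves (\ref{div}).
\end{proof}

We return to an arbitrary Noetherian base, and put the pieces
together.

\begin{thm}
\label{main}
Let $A$ be Noetherian, and let $v: A \rightarrow B$ be any ring
homomorphism. These three conditions are equivalent:

(a) $\iin{I}B[x] = \iin{IB[x]}$ for every ideal $I \subset A[x]$;

(b) $\iin{I}B[x] = \iin{IB[x]}$ for every ideal $I = (f,g) \subset
A[x]$;

(c) $\Tor_1^A(A/p,B) = 0$ for every nonminimal prime $p$, and the
$A_p$-module $B_p$ has a waist filtration for every minimal prime $p$.
\end{thm}

\begin{proof}
Clearly (a) implies (b). Propositions~\ref{nec} and~\ref{artin} show
that (b) implies (c). Propositions~\ref{artin} and~\ref{suff} show
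that (c) implies (a).
\end{proof}

This determines the base rings over which the flatness theorem of
\cite{bgs} holds with a single variable.

\begin{corollary}
\label{generic}
If $A_p$ is a field for every minimal prime $p$, then the conditions
of Theorem~\ref{main} hold if and only if $B$ is flat over $A$.
Otherwise, some stable $A$-algebra is not flat.
\end{corollary}

\begin{proof}
Modules over a field are flat, so the first statement follows from
Proposition~\ref{suff}. If $p$ is minimal, then the residue field
$k(p)$ is stable over $A_p$ by Lemma~\ref{cyclic}, and hence over $A$.
It is not flat unless $pA_p = 0$.
\end{proof}

When $B$ is Noetherian, the first half of (c) has a geometric meaning:
{\it $\Spec B \rightarrow \Spec A$ is flat at every point outside the
generic fibers}. Indeed, if $q \subset B$ lies over $p$ and
$\Tor_1(A/p,B) = 0$, then $B_q$ is flat over $A_p$ by the local
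criterion (\cite{mat}, Thm.\ 22.3). Conversely, if $p$ is nonminimal,
then the $B$-module $\Tor_1(A/p,B)$ is supported at primes containing
$pB$, and none of these is in a generic fiber.

Waists are scarce. If $m$ is principal, then every ideal is a waist.
In the remaining geometric cases, a waist filtration has at most three
factors.

\begin{prop}
Let $(A,m)$ be an Artinian local ring with algebraically closed
residue field, and suppose that $m$ is not principal. Then the waists
of $A$ are $(0)$, $m$, $A$, and, if $A$ is Gorenstein, its socle.
\end{prop}

\begin{proof}
The listed ideals are waists. Let $w$ be a waist with $(0) \neq w
\subsetneq m$, and let $e = \dim m/m^2 \geq 2$. Taking $b \in m
\setminus w$ shows that $w \subset m^2$. Let $\lambda$ be a nonzero
linear form on $w/mw$, with kernel $w'/mw$. Since $bm \supset w$ for
all $b \notin w$, the socle of $A/w'$ is $w/w'$. So $A/w'$ is
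Gorenstein, and by duality the product
$$m/m^2 \times (w:m)/w \rightarrow w/mw$$
becomes a perfect pairing when followed by $\lambda$. In particular
$\dim\, (w:m)/w = e$. The determinant of this pairing is a form of
degree $e$ in $\lambda$ with no nontrivial zero, so $\dim w/mw = 1$.

Hence $A/mw$ is Gorenstein with socle $w/mw$. Every ideal strictly
inside $w$ lies in $mw$, so $mw$ is a waist too. If it were nonzero,
the first paragraph would give $e = \dim\,(mw:m)/mw = 1$. Thus $mw =
(0)$.
\end{proof}

One might hope that a stable generic fiber is always a direct sum of
modules $A/w$, or that stability can be checked on ideals generated in
some fixed degree. Both hopes fail, by one construction.

Let $k$ be a field, let $U = k^r$, let $U'$ be a second copy of $U$,
and let $V \subset \End(U)$ be a subspace. Let $A = k \oplus m$ with
$m = V \oplus U \oplus U'$. The product of $T \in V$ and $\xi \in U$
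is the copy of $T\xi$ in $U'$, and all other products among the three
summands are zero. Given $\psi \in \End(U)$, regard it as a map $U
\rightarrow U'$, and extend it by zero to $m$. The resulting map
$\psi: m \rightarrow m$ is $A$-linear with square zero, so
$$B = A[z]/(z^2,\; az - \psi(a) \mid a \in m)$$
equals $A \oplus kz$ as a vector space, and $B/A \simeq A/m$. Let
$\psi$ act on $m[x]$ through the coefficients. By Lemma~\ref{ext},
\begin{equation}
\label{psi}
\psi(I \cap m[x]) \subset I \;\Longrightarrow\; B \mbox{ is stable for } I.
\end{equation}
Note that if $f \in m[x]$ has component $\xi \in U[x]$, and $\psi\xi =
T\xi$ for some $T \in V[x]$, then $\psi(f) = Tf \in (f)$.

\begin{example}
Let $r = 2$, let $V$ be the matrices of trace zero, and let $\tr \psi
= 1$. Any $\xi \in U[x]$ is a multiple of a column $(s,t)^{\sf T}$
with $\alpha s + \beta t = 1$ for some $\alpha,\beta \in k[x]$. The
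matrix $R = (\beta,-\alpha)^{\sf T}(t,-s)$ has trace $1$ and kills
$\xi$, so we can take $T = \psi - R$. By (\ref{psi}), $B$ is stable.

Suppose that $B$ were a direct sum of cyclic $A$-modules. Their
annihilators would be waists, so would form a chain. As $B$ is
faithful, one summand would be $A$, and its complement would have
length one. Some element outside $mB = m$ would then be killed by $m$,
and after scaling it would have the form $z + a$ with $a \in A$.
Multiplying it by $U$ gives $\psi \in V$, which is false. So waist
filtrations need not split.
\end{example}

\begin{example}
Let $r \geq 2$, let $E_{ij}$ be the matrix units, and let $C = \sum_i
E_{i,i+1}$. Let $V$ be the orthogonal complement of $k[C]$ for the
trace form, and let $\psi = E_{11}$. Thus $\tr \psi = 1$, and
$\tr(\psi C^j) = 0$ for $j > 0$. We show that $B$ is stable for all
ideals generated in degrees at most $r-2$, but is not stable.

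Let $U_0 \subsetneq U$. The orthogonal complement of $V + \{T \mid
TU_0 = 0\}$ consists of the members of $k[C]$ with image in $U_0$.
These are singular, so they have no constant term and are orthogonal
to $\psi$. Hence $\psi$ agrees on $U_0$ with a member of $V$. It
follows that $\psi(f) \in (f)$ for all $f \in m[x]$ of degree at most
$r-2$.

Let $I$ be generated in degrees at most $r-2$. If $I \subset m[x]$,
then (\ref{psi}) applies directly. Otherwise $I$ contains a monic $g$
of degree at most $r-2$, because $A/m$ is stable. Any $f \in I \cap
m[x]$ is $Qg + f_0$ with $Q \in m[x]$, $f_0 \in I \cap m[x]$ and $\deg
f_0 < \deg g$. Then $\psi(f) = \psi(Q)g + \psi(f_0) \in I$, and
(\ref{psi}) applies again.

Now take $\xi = (1,x,\ldots,x^{r-1})^{\sf T} \in U[x]$, the ideal $I =
(\xi)$, and the row $\lambda = (x^{r-1},\ldots,x,1)$. For any matrix
$T$,
$$\lambda T \xi \equiv \sum_{j=0}^{r-1} \tr(TC^j)\, x^{r-1-j}
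\bmod x^r.$$
This is zero for $T \in V[x]$, and is $x^{r-1}$ for $T = \psi$. Since
$I \cap U'[x] = V[x]\,\xi$, the element $z\xi = \psi(\xi)$ of $IB[x]$
is not in $I$. But $\psi(a) \in (a)$ for $a \in m$, so $\iin{I}_d B =
\iin{I}_d$ for all $d$, and stability for $I$ would force $IB[x] = I$.
\end{example}

Corollary~\ref{reduced} needs no finiteness hypothesis. In contrast,
Corollary~\ref{generic} fails without one.

\begin{example}
Let $A = \mathbf{Z} \oplus p$, where $p = \mathbf{Q}/\mathbf{Z}$ is an
ideal of square zero, and let $B = A/p$. The only minimal prime is
$p$, and $A_p = \mathbf{Q}$. Let $g + u \in I$, with $u \in p[x]$ and
$g \in \mathbf{Z}[x]$ nonzero. Because $p$ is divisible, we can write
$u = gh + u_0$ in $p[x]$ with $\deg u_0 < \deg g$. Then $(g+u)(1-h) =
g + u_0$ is a lift of $g$ to $I$ of the same degree, so $B$ is stable.
It is not flat, since $\Tor_1(A/p,B) = p/p^2 \neq 0$.
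\end{example}


\section{\std\ Bases}

If $B$ is stable for $I$, then every \std\ basis $G$ for $I$ maps to a
\std\ basis for $IB[\x]$, because each $v(\iin{g})$ is either zero or
$\iin{v(g)}$. The converse fails for individual ideals (\cite{bgs},
Ex.\ 3.1). In one variable it can fail even when all ideals are
considered together, by the specialization theorem of Fortuna, Gianni
and Trager \cite{fgt}. We include a short proof of the form that we
need.

\begin{lemma}
\label{field}
Let $A \rightarrow k$ be a homomorphism to a field. Every \std\ basis
$G$ for an ideal $I \subset A[x]$ maps to a \std\ basis for $Ik[x]$.
\end{lemma}

\begin{proof}
Denote images by bars. We may assume that $Ik[x] \neq 0$. Let $f \in
G$ have the least degree $d$ subject to $\bar f \neq 0$. We show by
induction on $e = \deg g$ that $\bar f$ divides $\bar g$ for all $g
\in I$. If $e < d$, then $g$ is a combination of members of $G$ of
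degree less than $d$, so $\bar g = 0$. If $e \geq d$, form the
Bezoutian
$$\frac{f(x)g(y) - f(y)g(x)}{x-y} =
f(x)\,\frac{g(y)-g(x)}{x-y} + g(x)\,\frac{f(x)-f(y)}{x-y}.$$
As a polynomial in $y$, it has coefficients in $I$ of degree less than
$e$. By induction $\bar f(x)$ divides its image. So $\bar f(x)$
divides $\bar f(y) \bar g(x)$ in $k[x,y]$, and therefore divides $\bar
g(x)$.
\end{proof}

Our last theorem says that these are the only exceptions.

\begin{thm}
\label{bases}
Let $A$ be Noetherian, let $v: A \rightarrow B$ be a ring
homomorphism, and fix $n \geq 1$ and a monomial order. These three
conditions are equivalent:

(a) every \std\ basis for every ideal $I \subset A[\x]$ maps to a
\std\ basis for $IB[\x]$;

(b) the same holds for the ideals $I$ with at most two generators;

(c) for $n \geq 2$: $B$ is flat over $A$; for $n = 1$: either $v$
satisfies the conditions of Theorem~\ref{main}, or $v$ factors through
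the residue field $k(p)$ of a prime $p \subset A$.
\end{thm}

\begin{proof}
Every $k(p)$-algebra is flat over $k(p)$. So (c) implies (a), by
Lemma~\ref{field} and the remark opening this section. Clearly (a)
implies (b). Assume (b), and let $K = \ker v$.

Given an ideal $\bar I \subset (A/K)[\x]$ with two generators, lift
them to $A[\x]$, and take a \std\ basis $G$ for the ideal which the
lifts generate. The terms $\iin{v(g)}$, for $g \in G$ with $v(g) \neq
0$, generate $\iin{\bar I B[\x]}$. They come from $\iin{\bar I}$,
since $A/K \rightarrow B$ is injective. Thus $B$ is stable for $\bar
I$. By Theorems~\ref{two} and~\ref{main}, $B$ is flat over $A/K$ if $n
\geq 2$, and stable over $A/K$ if $n = 1$. It remains to study $K$.
Below, $q$ denotes a prime of $B$, and $p = v^{-1}(q)$.

Let $n \geq 2$, let $x > y$ be two of the variables, and let $a \in K$
be nonzero. The ideal $I = (ax^2 + xy,\; xy + y^2)$ has a \std\ basis
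consisting of its two generators, the terms $cy^2$ for generators $c$
of $(0:a)$, and forms of degree at least three. The images of the two
generators have initial term $xy$, and differ by $y^2$. So (b) forces
$(0:a)B = B$. Hence $K_p = 0$ for every $q$, and $B_q$ is flat over
$(A/K)_p = A_p$. Thus $B$ is flat over $A$ (\cite{mat}, Thm.\ 7.1).

Let $n = 1$. For $b, c \in A$, the ideal $(bx,\, c(x-1))$ meets $A$ in
$(b) \cap (c)$: evaluate at $0$ and $1$, and use $u = ux - u(x-1)$.
The same holds over $B$. All coefficients of its members lie in
$(b,c)$, so its two generators and generators of $(b) \cap (c)$ form a
\std\ basis. The images of the first two are zero or of degree one, so
(b) gives
\begin{equation}
\label{lcm}
bB \cap cB = ((b) \cap (c))B.
\end{equation}
Similarly, $1-ax$ and generators of $(0:a^\infty)$ form a \std\ basis
for $(1-ax)$. Indeed, substituting $x = 1/a$ shows that all leading
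coefficients lie in $(a) + (0:a^\infty)$. So (b) gives
\begin{equation}
\label{satB}
(0 :_B a^\infty) = (0:a^\infty)B \quad \mbox{whenever } a \notin K.
\end{equation}

We claim that the kernel $K(q)$ of $A_p \rightarrow B_q$ is a waist.
Let $a, b \in A$, with $a$ zero and $b$ nonzero in $B_q$, and put $c =
a+b$. By (\ref{lcm}), the image of $b$ lies in $b\,(c:b)B_q$, so
$(c:b) \not\subset p$. Thus $b = tc$ for some $t \in A_p$. Now $(1-t)b
= ta$ vanishes in $B_q$, so $1-t$ is not a unit. Then $t$ is a unit
and $a \in bA_p$, proving the claim.

Suppose that for some $q$, the prime $p$ is nonminimal and $K(q) \neq
0$. Then $K(q)$ contains a power of $pA_p$. Let $a \in p$ be an
element which is not nilpotent in $A_p$. We have $(0:a^\infty)B
\subset q$, while $(0:_B a^\infty) \not\subset q$ because $a$ is
nilpotent in $B_q$. By (\ref{satB}), $a \in K$. These elements $a$
form the complement of a proper subgroup of $p$, so they generate $p$,
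and $K = p$. Any other prime $q' \subset B$ lies over some $p' \supset
p$. Here $p'$ is nonminimal and $K(q') \supset pA_{p'} \neq 0$, so the
same argument gives $p' = K$. Therefore $v$ kills $p$ and inverts all
elements outside $p$; that is, $v$ factors through $k(p)$.

In the remaining case, consider any $q$. If $p$ is nonminimal, then
$K_p \subset K(q) = 0$. If $p$ is minimal, then every prime of $B_p$
lies over $p$, so $K_p$ is the intersection of the waists $K(q')$ for
$q'$ over $p$, and is itself a waist. Either way $A_p/K_p$ is stable
over $A_p$, using Lemma~\ref{cyclic} in the second case. Thus each map
in
$$A \rightarrow A_p \rightarrow A_p/K_p \rightarrow B_p \rightarrow B_q$$
is stable. So every $B_q$ is stable over $A$, and hence so is $B$.
\end{proof}

For a generically reduced base, Theorem~\ref{bases} and
Corollary~\ref{generic} give a simple picture. A base change preserves
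all \std\ bases in one variable exactly when it is flat or factors
through a single reduced point of $\Spec A$.


\end{document}
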